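# Virtual cycles on fibres via zero loci: a short proof of Gholampour's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a quasi-projective scheme with a perfect obstruction theory and a morphism to a nonsingular variety $B$. Gholampour showed that an affine bundle over $M$ has a perfect obstruction theory relative to $B$, and he computed the virtual cycles of its base changes. We show that a suitable affine bundle is globally the zero scheme of a section of a vector bundle on a variety smooth over $B$. The theorem then reduces to the commutativity of two classical Gysin maps. We use no functoriality or base change theorem for virtual cycles, and we do not assume Siebert's formula.

## 1. Statement and background

All schemes are of finite type over $\mathbb C$. Pullbacks of vector bundles are often suppressed.

Let $M$ be a quasi-projective scheme with a perfect obstruction theory
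$$\theta\colon F=[F^{-1}\xrightarrow{\,f\,}F^0]\longrightarrow \mathbb L_M .$$
Thus $F^{-1}$ and $F^0$ are vector bundles, $h^0(\theta)$ is bijective and $h^{-1}(\theta)$ is surjective. Let $\pi\colon M\to B$ be a morphism to a nonsingular quasi-projective variety.

Embed $M$ as a closed subscheme of a nonsingular variety $P$, and hence, using $\pi$, of $A=P\times B$. Let $\rho\colon\widetilde A\to A$ be an affine bundle such that $\widetilde M=\rho^{-1}(M)$ is an affine scheme. We call any such $\widetilde M\to M$ a *Jouanolou bundle*. These exist by (F1) below. The bundles used in [G] are of this kind, with $\widetilde A$ pulled back from $P$.

For a morphism $i\colon C\to B$ from a nonsingular variety, a subscript $C$ denotes base change along $i$. Put
$$\nu=i^*T_B-T_C\in K^0(C),\qquad \mathrm{vd}_C=\operatorname{rk}F-\dim B+\dim C .$$

**Theorem.** *Every Jouanolou bundle $\widetilde M$ has a relative perfect obstruction theory $E\to\mathbb L_{\widetilde M/B}$ with*
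$$E\cong\operatorname{Cone}\big(\Omega_B\to\rho^*F\oplus\Omega_{\widetilde M/M}\big).$$
*For every morphism $i\colon C\to B$ from a nonsingular variety, it pulls back to a perfect obstruction theory on $\widetilde M_C$ relative to $C$, and*
$$(\rho^*)^{-1}[\widetilde M_C]^{\rm vir}\;=\;i^![M]^{\rm vir}\;=\;\big\{c(-F^\vee+\nu)\cap c_F(M_C)\big\}_{\mathrm{vd}_C}.\tag{1}$$
*Here $c_F$ is Fulton's Chern class. In particular, the left side is independent of all choices.*

### Relation to the original statement

This is the main theorem of Gholampour [G, Theorem 2.11], together with the existence statement [G, Lemma 2.9]. There $i$ is an embedding (part i) or a flat morphism onto a nonsingular subvariety (part ii). For an embedding, $\nu=N_{C/B}$, and (1) is his formula.

In part ii, the normal bundle $N_{i(C)/B}$ printed in [G] must be read as the virtual normal bundle $\nu$, since otherwise the formula is false. For example, take $M=B=\mathbb P^1$, $\pi=\mathrm{id}$ and $F=[\mathcal O\xrightarrow{0}\Omega_{\mathbb P^1}]$, so that $[M]^{\rm vir}=0$. Let $i\colon\mathbb P^1\to\mathbb P^1$ be a double cover. With $N_{i(C)/B}=0$ in place of $\nu$, the right side of (1) would have degree $\deg T_C-\deg i^*T_B=-2$.

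### The known proof

The proof in [G] is the only one I know in the literature. It normalizes $\theta$ using a very negative resolution, builds an absolute obstruction theory on $\widetilde M$, and obtains $E$ by a lifting and a diagram chase. It then derives (1) from four results on virtual cycles:

1. Behrend–Fantechi functoriality [BF, Prop. 5.10];
2. Behrend–Fantechi base change [BF, Prop. 7.2];
3. the equality of relative and absolute virtual cycles over a nonsingular base;
4. Siebert's formula [S, Thm. 4.6].

Known tools streamline this argument. The lifting follows from the vanishing of Ext groups on affine schemes, as in [KLT, §2], and items 1–3 follow from Manolache's functoriality of virtual pullbacks [M, Thm. 4.8]. The streamlined proof still rests on Siebert's formula and on a functoriality theorem proved by constructing rational equivalences between cone stacks.

### What is new

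The proof below uses none of items 1–4 and no substitute for them. About virtual cycles it uses only their definition.

By splitting one surjection and lifting one map, we write a suitable $\widetilde M$ as the zero scheme of a section of a vector bundle $V$ on a variety $U$ smooth over $B$. If $z$ is the zero section of $V$, the first equality in (1) becomes
$$z^!\,i^![U]=i^!\,z^![U].$$
The Chern class formula becomes Fulton's formula for an intersection product. All morphisms $i$ are treated at once, with no flatness assumption, and Siebert's formula for $M$ is recovered as the case $C=B$.

The use of affine bundles to modify obstruction theories is taken from [G], where it is credited to R. Thomas. Part (a) of the Lemma in §3 is a variant of Levine's reduced normalized representatives on Jouanolou covers [L]. Zero schemes are the standard local model for obstruction theories [BF, §6]. Oh and Thomas [OT, §5] construct a global model for projective $M$, which in general is not holomorphic. I have not seen the algebraic global model in part (b) of the Lemma stated elsewhere.

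## 2. Standard facts

**(F1) Affine bundles.** Every quasi-projective variety has an affine bundle whose total space is affine [J, Lemme 1.5]. Pullback along an affine bundle is bijective on Chow groups [K, Cor. 2.5.7].

**(F2) Projectivity.** Vector bundles on an affine scheme are projective. So on an affine scheme, every derived category morphism from a bounded complex of vector bundles to a complex of quasi-coherent sheaves is represented by a chain map.

**(F3) Definition of the virtual cycle** ([BF, §§4, 5, 7], [K]). Let $Y$ be a variety smooth over a nonsingular variety $S$. Let $X\subset Y$ be a closed subscheme with ideal $J$ and normal cone $\mathsf C_{X/Y}$. Then
$$\tau^{\ge-1}\mathbb L_{X/S}=[J/J^2\xrightarrow{d}\Omega_{Y/S}|_X].$$
A perfect obstruction theory $E\to\mathbb L_{X/S}$ determines, through its truncation, a closed embedding of stacks
$$\mathfrak C=\big[\mathsf C_{X/Y}\big/\,T_{Y/S}|_X\big]\ \subset\ \mathfrak E=\big[(E^{-1})^\vee\big/(E^0)^\vee\big].$$
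The virtual cycle $[X]^{\rm vir}$ is the unique class on $X$ whose flat pullback to $\mathfrak E$ is $[\mathfrak C]$.

We mostly need the following special case. Let $v\colon W\to J/J^2$ be a surjection from a vector bundle. It embeds $\mathsf C_{X/Y}$ in $V=W^\vee$ and defines a chain map
$$(v,1)\colon\ [W\xrightarrow{dv}\Omega_{Y/S}|_X]\longrightarrow[J/J^2\xrightarrow{d}\Omega_{Y/S}|_X].\tag{2}$$
This map is bijective on $h^0$ and surjective on $h^{-1}$. So a morphism to $\mathbb L_{X/S}$ with truncation (2) is a perfect obstruction theory. Its virtual cycle is $0_V^![\mathsf C_{X/Y}]$, where $0_V^!$ is the inverse of flat pullback to $V$.

**(F4) Segre classes.** For $\mathsf C_{X/Y}\subset V$ as above,
$$0_V^![\mathsf C_{X/Y}]=\{c(V)\cap s(X,Y)\}_{\dim Y-\operatorname{rk}V}$$
by [F, Ex. 4.1.8; cf. Prop. 6.1(a)]. Normal cones and Segre classes commute with flat pullback [F, Prop. 4.2(b)]. Fulton's class is $c_F(X)=c(T_Y)\cap s(X,Y)$, and it does not depend on $Y$ [F, Ex. 4.2.6].

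**(F5) Gysin maps.** A morphism $i$ of nonsingular varieties has refined Gysin maps $i^!$. These commute with flat pullback and with each other, are compatible with composition, and equal flat pullback when $i$ is flat [F, Thms. 6.2, 6.4, 6.5 and Prop. 6.6]. In particular, $i^!$ agrees with the map used in both parts of [G, Theorem 2.11].

## 3. Global equations for $\widetilde M$

Let $J$ be the ideal of $\widetilde M$ in $\widetilde A$, and put $\Omega=\rho^*\Omega_A|_{\widetilde M}$. Since $\rho$ is flat,
$$\rho^*\tau^{\geq-1}\mathbb L_M=[J/J^2\xrightarrow{d}\Omega].$$
By (F2), the truncation of $\theta$ pulls back to a chain map $(\theta^{-1},\theta^0)$ from $\rho^*F$ to this complex.

**Lemma.**

(a) *On every Jouanolou bundle there are a vector bundle $W$ and a surjection $v\colon W\to J/J^2$ such that $(\theta^{-1},\theta^0)$ is isomorphic in the derived category to*
$$(v,1)\colon[W\xrightarrow{dv}\Omega]\longrightarrow[J/J^2\xrightarrow{d}\Omega].$$
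*In particular, $V=W^\vee$ has K-theory class $\rho^*(T_A-F^\vee)$.*

(b) *For a suitable Jouanolou bundle, $W$ extends to an open neighbourhood $U\subset\widetilde A$ of $\widetilde M$, and $v$ extends to a surjection $W\to J|_U$. Thus $\widetilde M$ is the zero scheme of a section $\sigma$ of $V$ over $U$.*

*Proof.* (a) The conditions on $h^0(\theta)$ and $h^{-1}(\theta)$ say that the mapping cone sequence
$$F^{-1}\xrightarrow{(-f,\ \theta^{-1})}F^0\oplus J/J^2\xrightarrow{\ \theta^0+d\ }\Omega\longrightarrow0$$
on $\widetilde M$ is exact. Since $\Omega$ is projective, $\theta^0+d$ has a section $(\lambda,\mu)$. Adding this section to the first arrow gives a surjection
$$(u,v)\colon F^{-1}\oplus\Omega\longrightarrow F^0\oplus J/J^2,\qquad (x,\omega)\mapsto(\lambda\omega-fx,\ \mu\omega+\theta^{-1}x).\tag{3}$$
Hence $W=\ker u$ is a vector bundle and $v\colon W\to J/J^2$ is surjective.

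For $(x,\omega)\in W$ we have $fx=\lambda\omega$, and so $dv(x,\omega)=d\mu\omega+\theta^0\lambda\omega=\omega$. Therefore
$$q=(\mathrm{pr}_1,\lambda)\colon[W\xrightarrow{dv}\Omega]\longrightarrow[F^{-1}\xrightarrow{f} F^0]$$
is a chain map. It is a quasi-isomorphism because $0\to W\to F^{-1}\oplus\Omega\xrightarrow{u}F^0\to0$ is exact. Finally,
$$(v,1)-(\theta^{-1},\theta^0)\circ q=(\mu\circ dv,\ d\circ\mu)$$
is null-homotopic.

(b) First choose $P$ so that $F^{-1}$ and $F^0$ extend to it. To do so, embed $M$ as a closed subscheme of an open set $P_0\subset\mathbb P^n$. For $m\gg0$, each $F^k(m)$ is globally generated, so it is pulled back from a Grassmannian $G_k$. Take $P=P_0\times G_{-1}\times G_0$. By (F1), choose $\widetilde A$ itself to be affine.

By projectivity, (3) lifts to a map of sheaves on $\widetilde A$,
$$(u,v)\colon F^{-1}\oplus\rho^*\Omega_A\longrightarrow F^0\oplus J .$$
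By Nakayama's lemma, this map is surjective on an open neighbourhood $U$ of $\widetilde M$. On $U$, the sheaf $\ker u$ is a vector bundle extending $W$, and $v$ maps it onto $J$. ∎

## 4. Proof of the Theorem

Fix any Jouanolou bundle, and take $W$, $v$ and $V$ from part (a) of the Lemma.

**Step 1. The obstruction theory.** Let $E=[W\xrightarrow{dv}\Omega_{\widetilde A/B}|_{\widetilde M}]$. Splitting $\Omega_{\widetilde A}|_{\widetilde M}\cong\Omega\oplus\Omega_{\widetilde M/M}$ shows that $E$ is isomorphic to the cone of
$$\Omega_B\longrightarrow[W\to\Omega_{\widetilde A}|_{\widetilde M}]\cong\rho^*F\oplus\Omega_{\widetilde M/M}.$$
Formula (2) gives a map $E\to\tau^{\ge-1}\mathbb L_{\widetilde M/B}$. It lifts to $\mathbb L_{\widetilde M/B}$, because $\operatorname{Hom}\big(E,(\tau^{\le-2}\mathbb L_{\widetilde M/B})[1]\big)=0$ by (F2).

Pull this map back to $\widetilde M_C$ and compose with the canonical map to $\mathbb L_{\widetilde M_C/C}$. Since $J$ generates the ideal of $\widetilde M_C$ in $\widetilde A_C$, the result again has truncation of the form (2). It is therefore a perfect obstruction theory, and
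$$[\widetilde M_C]^{\rm vir}=0_V^!\big[\mathsf C_{\widetilde M_C/\widetilde A_C}\big].\tag{4}$$

**Step 2. The Chern class formula.** If $a$ is the fibre dimension of $\rho$, then $\dim\widetilde A_C-\operatorname{rk}V=\mathrm{vd}_C+a$. On $A_C=P\times C$ we have $T_A=T_{A_C}+\nu$ in K-theory. So (4) and (F4) give
$$\begin{aligned}
[\widetilde M_C]^{\rm vir}&=\big\{c(V)\cap s(\widetilde M_C,\widetilde A_C)\big\}_{\mathrm{vd}_C+a}\\
&=\rho^*\big\{c(T_A-F^\vee)\cap s(M_C,A_C)\big\}_{\mathrm{vd}_C}\\
&=\rho^*\big\{c(-F^\vee+\nu)\cap c_F(M_C)\big\}_{\mathrm{vd}_C}.
\end{aligned}$$
Thus the outer terms of (1) agree. In particular, $(\rho^*)^{-1}[\widetilde M_C]^{\rm vir}$ is the same for all Jouanolou bundles.

**Step 3. The case $C=B$.** Let $\mathfrak C\subset\mathfrak F$ be the embedding that defines $[M]^{\rm vir}$ in (F3). By part (a) of the Lemma, its pullback to $\widetilde M$ is
$$\big[\mathsf C_{\widetilde M/\widetilde A}\big/\Omega^\vee\big]\subset\big[V/\Omega^\vee\big].$$
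So the preimage of $\mathfrak C$ under the smooth map $V\to[V/\Omega^\vee]\to\mathfrak F$ is $\mathsf C_{\widetilde M/\widetilde A}$. Hence the flat pullback of $[M]^{\rm vir}$ to $V$ is $[\mathsf C_{\widetilde M/\widetilde A}]$. By (4), this says
$$\rho^*[M]^{\rm vir}=[\widetilde M]^{\rm vir}.\tag{5}$$

**Step 4. The Gysin formula.** By Step 2, it suffices to prove the first equality of (1) for one Jouanolou bundle. Take the one from part (b) of the Lemma, and let $z\colon U\to V$ be the zero section.

The preimage of $z(U)$ under $U_C\to U\xrightarrow{\sigma}V$ is $\widetilde M_C$. So the right side of (4) is by definition the refined Gysin pullback $z^![U_C]$ [F, §6.2]. In particular, $[\widetilde M]^{\rm vir}=z^![U]$. Since $U\to B$ is smooth, $i^![U]=[U_C]$. Now (F5) and (5) give
$$[\widetilde M_C]^{\rm vir}=z^!\,i^![U]=i^!\,z^![U]=i^!\rho^*[M]^{\rm vir}=\rho^*\,i^![M]^{\rm vir}.$$
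This proves (1). ∎
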